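\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem*{lemmaKl}{Kleitman Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{stheorem}[lemma]{Theorem}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A short proof of the Frankl--Kupavskii inequality for
cross-partition-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl and Kupavskii used the cycle method to prove a sharp inequality for
three layers of cross-partition-free families. We derive it from one random
partition of the ground set and one exchange in a graph matching.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and for a family $\F\subset 2^{[n]}$ let
$\F^{(j)}$ consist of its $j$-element members. Throughout, $k\ge3$ is an
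integer.

How large can $\F$ be if no $k$ of its members are pairwise disjoint?
Kleitman \cite{Kl} answered this question when $k$ divides $n$ or $n+1$; for
other residues see, e.g., \cite{FK1}. Frankl and Kupavskii \cite{FK2} showed
that for $n=km-1$ the answer stays the same if one forbids only those disjoint
$k$-tuples that cover $[n]$.

\begin{definition}
Families $\F_1,\dots,\F_k\subset2^{[n]}$ are \emph{cross-partition-free} if
$[n]$ cannot be written as a disjoint union $F_1\cup\dots\cup F_k$ with
$F_i\in\F_i$ for every $i$ (empty parts are allowed). A family is
\emph{$k$-partition-free} if $k$ copies of it are cross-partition-free.
\end{definition}

The basic inequality for such families goes back to \cite{Kl}.

\begin{lemmaKl}
If $\F_1,\dots,\F_k\subset2^{[n]}$ are cross-partition-free and the integers
$j_1,\dots,j_k\ge0$ add up to $n$, then
\begin{equation}\label{eq:kl}
\sum_{i=1}^k\frac{|\F_i^{(j_i)}|}{\binom n{j_i}}\le k-1.
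\end{equation}
\end{lemmaKl}

Indeed, the left side is the expected number of indices $i$ with $G_i\in\F_i$,
where $(G_1,\dots,G_k)$ is a uniformly random partition of $[n]$ with
$|G_i|=j_i$.

The two inequalities of \cite{FK2} involve sizes whose sum exceeds $n$. We
begin with the one for a single family and $k=3$.

\begin{theorem}[\cite{FK2}]\label{th:three}
If $m>\ell>0$ are integers, $n=3m-\ell$ and $\F\subset2^{[n]}$ is
$3$-partition-free, then
\begin{equation}\label{eq:three}
\frac{|\F^{(m-\ell)}|}{\binom n{m-\ell}}+\frac{|\F^{(m)}|}{\binom nm}
+\frac{|\F^{(m+\ell)}|}{\binom n{m+\ell}}\le2.
\end{equation}
\end{theorem}

This is a special case of the main theorem of \cite{FK2}, which we state with
the boundary value $\ell=m$ included.

\begin{theorem}[\cite{FK2}]\label{th:main}
If $m\ge\ell>0$ and $k\ge3$ are integers, $n=km-\ell$ and
$\F_1,\dots,\F_k\subset2^{[n]}$ are cross-partition-free, then
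\begin{equation}\label{eq:main}
\sum_{i=1}^k\left(\frac{|\F_i^{(m-\ell)}|}{\binom n{m-\ell}}
+\frac{|\F_i^{(m)}|}{\binom nm}
+(k-2)\frac{|\F_i^{(m+\ell)}|}{\binom n{m+\ell}}\right)\le k(k-1).
\end{equation}
\end{theorem}

Equality holds when every $\F_i$ consists of all sets of size at least $m$.

The purpose of this note is to give a short proof of \eqref{eq:main}. It is
contained entirely in Section~\ref{sec:main}. Section~\ref{sec:three} only
illustrates the idea on \eqref{eq:three}, and Section~\ref{sec:app} deduces the
sharpening of Kleitman's theorem.

The only earlier proof of \eqref{eq:main} that we know of is the one in
\cite{FK2}, which uses Katona's cycle method \cite{Ka}. There, copies of
$n/\gcd(n,m)$ arcs are placed on a second circle and distributed among the
families. A lemma finds, from each starting point, a run of some length $t$
with $t$ missing sets, and these runs are chained until they cover the circle
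evenly. We need neither the circles nor the runs. Instead we choose $k$
disjoint $(m-\ell)$-sets first, and only then decide how to number the
families. After that a single partition exhibits all the missing sets required.

Two ingredients are borrowed. The replacement of two $m$-sets by an
$(m+\ell)$-set and an $(m-\ell)$-set, and the idea of counting the obstructions
to such replacements, come from \cite{FK2}. Averaging in two stages, first over
$k$ disjoint sets and then over the remaining elements, originates in
\cite{Kl}; see \cite[Section~2.1]{FK1}, \cite[Section~3]{FK3} and especially
Frankl's Transfer Lemma \cite{F}, which is also combined there with a
renumbering of the families. These last four papers forbid all pairwise
disjoint $k$-tuples. Under that stronger hypothesis the multi-layered
inequality of \cite{F} contains the case $k=3$, $\ell=1$ of \eqref{eq:main}.
The exchange of matching edges that we use is a standard device.

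\numberwithin{equation}{section}

\section{The proof of \eqref{eq:three}}\label{sec:three}

Take a uniformly random partition $[n]=A_1\cup A_2\cup A_3\cup D_1\cup D_2$
with $|A_i|=m-\ell$ and $|D_j|=\ell$. Give weight $1$ to each $A_i$ and to each
$C_i=A_i\cup D_1\cup D_2$, and weight $1/2$ to each of the six sets
$A_i\cup D_j$. Each of the three layers receives weight $3$, and each set is
uniformly distributed in its layer. So it suffices to show that the sets
outside $\F$ always weigh at least $3$ in total.

This is clear if no $A_i$ is in $\F$. It is also clear if all three are, since
then no $C_i$ is in $\F$. Otherwise we may assume $A_1\notin\F$ and $A_3\in\F$.
Each of the pairs $\{A_1\cup D_1,A_2\cup D_2\}$ and
$\{A_1\cup D_2,A_2\cup D_1\}$ forms a partition with $A_3$, and so does
$\{C_1,A_2\}$. Hence each of these pairs contains a set outside $\F$. Together
with $A_1$ this gives weight $\frac12+\frac12+1+1=3$. \qed

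\section{The proof of \eqref{eq:main}}\label{sec:main}

Consider a partition
\[
[n]=A_1\cup\dots\cup A_k\cup D_1\cup\dots\cup D_{k-1},
\qquad |A_i|=m-\ell,\quad |D_j|=\ell.
\]
For distinct $i,j\in[k-1]$ put
\[
B_i=A_i\cup D_i,\qquad C_{ij}=A_i\cup D_i\cup D_j,
\]
and put $B_k=A_k\cup D_1$. Call $A_i$, $B_i$ or $C_{ij}$ \emph{present} if it
belongs to $\F_i$, and \emph{missing} otherwise. Sets with different names are
counted separately (they can coincide only if $m=\ell$).

\begin{lemma}\label{lem}
If $A_k$ is present, then at least $k$ of these sets are missing.
\end{lemma}

\begin{proof}
Define a graph on $V=[k-1]$ by joining $i$ and $j$ if $C_{ij}$ and $A_j$ are
both present, or $C_{ji}$ and $A_i$ are both present. Thus for every edge $ij$
the set $B_i\cup B_j$ splits into a member of $\F_i$ and a member of $\F_j$.
Let
\[
T=\{i\in V: B_i\text{ is missing}\}.
\]
No matching covers $T$. Otherwise, splitting along its edges would turn
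$B_1,\dots,B_{k-1},A_k$ into a forbidden partition of $[n]$.

Suppose first that $T\ne V$. Take a matching that covers as many vertices of
$T$ as possible, and an uncovered vertex $v\in T$. Every neighbour $w$ of $v$
is matched to a vertex of $T\setminus\{v\}$, for otherwise we could cover more
of $T$ by deleting the matching edge at $w$, if there is one, and adding $vw$.
So $v$ has at most $|T|-1$ neighbours, and the set $W$ of its non-neighbours in
$V\setminus\{v\}$ satisfies
\[
|W|\ge k-1-|T|\ge1.
\]
Fix $u\in W$. By the definition of the graph, each of the disjoint pairs
\[
\{C_{vw},A_w\}\quad(w\in W)\qquad\text{and}\qquad\{C_{uv},A_v\}
\]
contains a missing set. With the $B_i$, $i\in T$, we have found
$|W|+1+|T|\ge k$ missing sets.

Now let $T=V$, and suppose that only $B_1,\dots,B_{k-1}$ are missing. Then the
graph is complete and has no perfect matching, so $|V|$ is odd. Splitting along
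a perfect matching of $V\setminus\{1\}$ and adding $A_1$ and $B_k$, we get a
forbidden partition. Hence a $k$-th set is missing.
\end{proof}

It remains to average. Fix pairwise disjoint $(m-\ell)$-sets $A_1,\dots,A_k$
and let $R$ be the set of the other $(k-1)\ell$ elements of $[n]$. For
$t=0,1,2$ let $q_i(t)$ be the probability that $A_i\cup D\notin\F_i$, where $D$
is a uniformly random $t\ell$-element subset of $R$. We claim that
\begin{equation}\label{eq:local}
\sum_{i=1}^k\bigl(q_i(0)+q_i(1)+(k-2)q_i(2)\bigr)\ge k.
\end{equation}
If $A_i\notin\F_i$ for all $i$, the terms $q_i(0)$ already add up to $k$.
Otherwise renumber the pairs $(A_i,\F_i)$ so that $A_k\in\F_k$; this affects
neither the hypothesis nor \eqref{eq:local}. Partition $R$ uniformly at random
into $\ell$-sets $D_1,\dots,D_{k-1}$. The expected number of missing sets is
\[
\sum_{i=1}^k\bigl(q_i(0)+q_i(1)\bigr)+(k-2)\sum_{i=1}^{k-1}q_i(2).
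\]
It is at least $k$ by Lemma~\ref{lem}, and \eqref{eq:local} follows.

Finally, choose $(A_1,\dots,A_k)$ uniformly at random. By symmetry $A_i\cup D$
is then a uniformly random subset of $[n]$ of size $j=m-\ell+t\ell$, so
$q_i(t)$ has expectation $1-|\F_i^{(j)}|/\binom nj$. Taking expectations in
\eqref{eq:local} shows that the left side of \eqref{eq:main} is at most
$k^2-k$. \qed

\begin{remark}
We never used that the $A_i$ have equal sizes. So \eqref{eq:main} remains true
with $m_i$ in place of $m$ in the $i$-th summand, whenever
$m_1,\dots,m_k\ge\ell$ and $n=m_1+\dots+m_k-\ell$.
\end{remark}

\section{Applications}\label{sec:app}

For completeness we deduce the sharpening of Kleitman's theorem. It is proved
in \cite{FK2} for $\F_1=\dots=\F_k$ and stated there for arbitrary families.
The calculation below follows that paper.

\begin{stheorem}[\cite{FK2}]
If $m\ge1$, $n=km-1$ and $\F_1,\dots,\F_k\subset2^{[n]}$ are
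cross-partition-free, then
\begin{equation}\label{eq:app}
|\F_1|+\dots+|\F_k|\le k\sum_{j\ge m}\binom nj,
\end{equation}
with equality if and only if $\F_i=\{F\subset[n]:|F|\ge m\}$ for every $i$. In
particular, this family is the unique largest $k$-partition-free family.
\end{stheorem}

\begin{proof}
The stated families are cross-partition-free and attain the bound. For
arbitrary cross-partition-free families put
$y(j)=\sum_i\bigl(\binom nj-|\F_i^{(j)}|\bigr)$. Then \eqref{eq:app} reads
$\sum_jy(j)\ge k\sum_{j<m}\binom nj$.

Let $m\ge2$. Since $\binom nj/\binom n{j-1}=(km-j)/j\ge k-1$ for $1\le j\le m$,
and $2m-1\le n-m$, we have
\begin{equation}\label{eq:binom}
\binom nj\ge\binom nm\ge(k-1)^r\binom n{m-r}
\qquad(m\le j\le2m-1,\ 1\le r\le m).
\end{equation}
Therefore \eqref{eq:main} with $\ell=1$ gives
\[
y(m-1)+\frac{y(m)+(k-2)y(m+1)}{k-1}\ge k\binom n{m-1}.
\]
For $2\le r\le m$, sum \eqref{eq:kl} over the $k$ cyclic shifts of
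$(m-r,m,\dots,m,m+r-1)$ and use \eqref{eq:binom} to get
\[
y(m-r)+\frac{(k-2)y(m)+y(m+r-1)}{(k-1)^r}\ge k\binom n{m-r}.
\]
The sum of these $m$ inequalities has the form
\[
\sum_{j<m}y(j)+\sum_{j\ge m}c_jy(j)\ge k\sum_{j<m}\binom nj,
\]
where
\begin{align*}
c_m&<\frac1{k-1}+\sum_{r=2}^\infty\frac{k-2}{(k-1)^r}=\frac2{k-1}\le1,\\
c_{m+1}&=\frac{k-2}{k-1}+\frac1{(k-1)^2}<1,
\end{align*}
and $c_j\le(k-1)^{-3}<1$ for $j\ge m+2$. This proves \eqref{eq:app}. Equality
forces $y(j)=0$ for all $j\ge m$. The sets of size at least $m$ then account
for the whole right side of \eqref{eq:app}, so the families contain no others.

For $m=1$, inequality \eqref{eq:main} with $\ell=1$ says that
\[
y(0)+\frac{y(1)+2y(2)}{k-1}\ge k.
\]
This gives \eqref{eq:app}, and equality forces $y(1)=0$. Then every $\F_i$
contains all $k-1$ singletons, so no $\F_i$ contains $\emptyset$. Thus $y(0)=k$
and all other $y(j)$ vanish.
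\end{proof}

\end{document}
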